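\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
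\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}

\begin{document}

\title[Isometries of spaces of truncated Toeplitz operators]
{Truncated Toeplitz Operators:\\ Isometry, Order Isomorphism,\\ and Banach--Mazur Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T_\Theta$ be the space of bounded truncated Toeplitz operators on the model space $\K_\Theta=H^2\ominus\Theta H^2$. We prove that $\T_{\Theta_1}$ and $\T_{\Theta_2}$ are isometric as metric spaces if and only if $\Theta_1$ is obtained from $\Theta_2(z)$ or $\overline{\Theta_2(\overline z)}$ by pre- and post-composition with disk automorphisms. Cima, Garcia, Ross, and Wogen had proved this for isometries of the form $A\mapsto UAU^*$. We determine all surjective isometries, classify the spaces $\T_\Theta$ up to order isomorphism, and construct a continuum of pairwise non-isometric spaces $\T_\Theta$ at mutual Banach--Mazur distance one.
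\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of an inner function $\Theta$ can be recovered from the space $\T_\Theta$ of bounded truncated Toeplitz operators on $\K_\Theta$, once the action of those operators on $\K_\Theta$ has been forgotten. Section \ref{SectionPrelim} contains the definitions; the basic reference is Sarason's paper \cite{Sarason}.

Cima, Garcia, Ross, and Wogen \cite{CGRW} determined when $U\T_{\Theta_1}U^*=\T_{\Theta_2}$ for a unitary operator $U$, and the resulting spatial isomorphisms are listed in \cite[Thm.~3.26]{GRW}. Our main result (Theorem \ref{Main}) reaches the same conclusion about $\Theta_1$ and $\Theta_2$ from an arbitrary distance-preserving bijection between $\T_{\Theta_1}$ and $\T_{\Theta_2}$. This bijection is not assumed to be linear or to respect the identity, adjoints, rank, or weak topologies. We also find all such bijections. The result is an analogue for $\T_\Theta$, which is generally not an algebra, of the Banach--Stone theorem and of Kadison's theorem on $C^*$-algebras \cite{Kadison}. It is stated in Section \ref{SectionMain} and proved in Section \ref{SectionProof}.

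The closest earlier results on isometries that we know of concern $\Theta=z^n$ and unital maps. Farenick, Mastnak, and Popov \cite{FMP} showed that a unital linear isometry from the $n\times n$ Toeplitz matrices into $M_n(\C)$ is a unitary conjugation. Farenick \cite{Farenick} gave another proof, based on the study of the Toeplitz operator system by Connes and van Suijlekom \cite{CvS}.

In Section \ref{SectionOrder} we show that the self-adjoint part of $\T_\Theta$ carries the same information, and we classify the spaces $\T_\Theta$ up to order isomorphism, unital or not.

Finally, one might hope that isometries could be replaced by isomorphisms of small distortion. Section \ref{SectionAlmost} shows that this fails even when the distortion can be made arbitrarily close to one (Theorem \ref{T-BM}).

\section{Preliminaries}\label{SectionPrelim}

Throughout, $\Theta$, $\Theta_1$, $\Theta_2$, and $\Omega$ are nonconstant inner functions on the unit disk $\D$, and $m$ is normalized Lebesgue measure on $\dD$. We write $N^+$ for the Smirnov class, so that $N^+\cap L^p=H^p$, and we put $\phi_a(z)=(z-a)/(1-\overline az)$ for $a\in\D$.

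\subsection*{Model spaces}
The space $\K_\Theta=H^2\ominus\Theta H^2$ consists of the $f\in H^2$ for which
\[
Cf:=\overline z\,\Theta\overline f
\]
belongs to $H^2$, and $C$ is a conjugation on it. The reproducing kernels and their conjugates are
\[
K_\lambda(z)=\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{1-\overline\lambda z},\qquad
CK_\lambda(z)=\frac{\Theta(z)-\Theta(\lambda)}{z-\lambda}.
\]
Indices on $C$ and $K_\lambda$ indicate the inner function when necessary.

Suppose that $\dim\K_\Theta\ge2$. Then $K_\lambda$ is invertible in $H^\infty$, and $CK_\lambda/K_\lambda=(\phi_{\Theta(\lambda)}\circ\Theta)/\phi_\lambda$ is a nonconstant inner function. Hence the functions
\begin{equation}\label{eq-e}
e_{\lambda,\zeta}:=\zeta K_\lambda+\overline\zeta\,CK_\lambda,\qquad \lambda\in\D,\ \zeta\in\dD,
\end{equation}
are outer. They are fixed by $C$, and they span a dense subspace of $\K_\Theta$.

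If in addition $\Theta(0)=0$, we put $\DD_\Theta:=\K_{\Theta/z}$. Then
\[
\K_\Theta=\C\oplus z\DD_\Theta=\DD_\Theta\oplus\C\,(\Theta/z),\qquad C(z\DD_\Theta)=\DD_\Theta .
\]
The following facts are well known.

\begin{Lemma}\label{L-basic}
\begin{enumerate}
\item Let $\Theta(0)=0$ and $\dim\K_\Theta\geq2$. If $|\lambda|\ne1$, then $(z-\lambda)\DD_\Theta$ is a closed hyperplane in $\K_\Theta$. If $|\lambda|<1$, it equals $\{f\in\K_\Theta:f(\lambda)=0\}$.
\item A meromorphic function $r$ on $\D$ with $r\K_\Theta\subset\K_\Theta$ is constant.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $|\lambda|<1$ and $f(\lambda)=0$. Then $g=f/(z-\lambda)$ lies in $\K_\Theta$, and so does $zg=f+\lambda g$. Thus $g\in\DD_\Theta$. The reverse inclusion is clear. For $|\lambda|>1$, use $C((z-\lambda)\DD_\Theta)=(z-1/\overline\lambda)\DD_\Theta$.

(2) Both $r=(rK_0)/K_0$ and $\overline r=C(rCK_0)/K_0$ belong to $H^2$.
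\end{proof}

\subsection*{Truncated Toeplitz operators}
Let $P_\Theta$ be the orthogonal projection of $L^2$ onto $\K_\Theta$. The space $\T_\Theta$ consists of the bounded operators on $\K_\Theta$ that agree on $\K_\Theta\cap H^\infty$ with $A_\phi f=P_\Theta(\phi f)$ for some $\phi\in L^2$. We write $\T_\Theta^0$ and $\T_\Theta^{\sa}$ for its compact and its self-adjoint members. The following facts are in \cite{Sarason}.

The space $\T_\Theta$ is weakly closed and self-adjoint, and $CAC=A^*$ for $A\in\T_\Theta$. Its dimension is $2n-1$ when $\dim\K_\Theta=n$. It contains the rank-one operators
\[
R_\lambda:=CK_\lambda\otimes K_\lambda=A_{\Theta/(z-\lambda)},\qquad\lambda\in\D,
\]
where $(f\otimes g)h=\inner{h,g}f$. The operator $S=A_z$ satisfies $I-SS^*=K_0\otimes K_0$ and has $K_0$ as a cyclic vector. Finally \cite[Thm.~8.1]{Sarason}, a bounded operator $A$ belongs to $\T_\Theta$ if and only if
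\begin{equation}\label{eq-shift}
\inner{Azf,zf}=\inner{Af,f}\quad\text{whenever }f,zf\in\K_\Theta .
\end{equation}

\subsection*{The predual}
Let
\[
\X_\Theta=\Big\{\sum_k f_kg_k:\ f_k,g_k\in\K_\Theta,\ \sum_k\norm{f_k}\norm{g_k}<\infty\Big\}\subset H^1,
\]
normed by the infimum of $\sum\norm{f_k}\norm{g_k}$ over all representations. Clearly $\norm F_1\le\norm F_{\X}$, and hence
\begin{equation}\label{eq-sqnorm}
\norm{f^2}_{\X}=\norm f^2,\qquad f\in\K_\Theta .
\end{equation}
The map $F\mapsto\widetilde F:=\overline z^2\Theta^2\overline F$ sends $fg$ to $(Cf)(Cg)$, so it is a conjugate-linear isometric involution of $\X_\Theta$. We rely on the following result \cite[Thm.~2.3]{BBK}, which is stated there for the isometric copy $z\overline\Theta\X_\Theta$ of $\X_\Theta$.

\begin{Theorem}[Baranov, Bessonov, and Kapustin]\label{T-BBK}
The pairing
\[
\Big[A,\sum_k f_kg_k\Big]:=\sum_k\inner{Af_k,Cg_k}
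\]
is well defined. It identifies $\T_\Theta$ isometrically with the dual of $\X_\Theta$, and $\X_\Theta$ isometrically with the dual of $\T_\Theta^0$.
\end{Theorem}

Since $[R_\lambda,F]=F(\lambda)$, the operators $R_\lambda$ span a dense subspace of $\T_\Theta^0$. The relation $CAC=A^*$ gives
\begin{equation}\label{eq-tilde}
[A,\widetilde F]=\overline{[A^*,F]} .
\end{equation}

\subsection*{Standard unitaries}
Put $f^\#(z)=\overline{f(\overline z)}$. For $\psi\in\Aut(\D)$ and $a\in\D$, the maps
\begin{align*}
U_\psi f&=\sqrt{\psi'}\,(f\circ\psi), &&\K_\Theta\to\K_{\Theta\circ\psi},\\
W_af&=\frac{\sqrt{1-|a|^2}}{1-\overline a\Theta}\,f, &&\K_\Theta\to\K_{\phi_a\circ\Theta},\\
U_\#f&=(Cf)^\#, &&\K_\Theta\to\K_{\Theta^\#},
\end{align*}
are unitary and carry truncated Toeplitz operators onto truncated Toeplitz operators \cite[Sect.~4]{CGRW}. The second is Crofoot's transform \cite{Crofoot}. A unimodular multiple of a finite product of such maps will be called a \emph{standard unitary}. The inverse of a standard unitary is standard.

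On $\dD$ we have $U_\#f(z)=\overline z\,\Theta^\#(z)f(1/z)$ and $\Theta^\#(z)=1/\Theta(1/z)$. Thus every standard unitary $U:\K_\Theta\to\K_\Omega$ satisfies
\begin{equation}\label{eq-wco}
Uf=w\cdot(f\circ\tau),\qquad\Omega=\psi\circ\Theta\circ\tau\qquad\text{a.e. on }\dD,
\end{equation}
for some function $w$ and some M\"obius maps $\tau,\psi$ that preserve $\dD$. Given $\Theta$, every such $\tau$ occurs, and we may arrange that $\Omega(0)=0$. A direct computation shows that $U_\psi$, $W_a$, and $U_\#$ intertwine the conjugations. Therefore
\begin{equation}\label{eq-intertwine}
C_\Omega UC_\Theta=\zeta U\quad\text{for some }\zeta\in\dD .
\end{equation}

\section{When are $\T_{\Theta_1}$ and $\T_{\Theta_2}$ isometric?}\label{SectionMain}

As in \cite{CGRW}, let $\OO(\Theta)=\{\psi_1\circ\Theta\circ\psi_2:\psi_1,\psi_2\in\Aut(\D)\}$. A standard unitary from $\K_{\Theta_1}$ onto $\K_{\Theta_2}$ exists precisely when
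\begin{equation}\label{eq-orbit}
\Theta_1\in\OO(\Theta_2)\cup\OO(\Theta_2^\#).
\end{equation}
The main theorem of \cite{CGRW} says that \eqref{eq-orbit} is necessary and sufficient for $\T_{\Theta_1}$ and $\T_{\Theta_2}$ to be spatially isomorphic.

By an \emph{isometry} we mean any map $\Phi$ with $\norm{\Phi(A)-\Phi(B)}=\norm{A-B}$ for all $A$ and $B$. We shall not need $\Phi$ to be defined on all of $\T_{\Theta_1}$.

\begin{Definition}
A complex linear subspace of $\T_\Theta$, not necessarily closed, is \emph{ample} if it contains $R_\lambda$ for every $\lambda\in\D$.
\end{Definition}

Besides $\T_\Theta$ itself, the truncated Toeplitz operators that are compact, that have finite rank, or that have a bounded symbol form ample subspaces.

\begin{Theorem}\label{Main}
For inner functions $\Theta_1$ and $\Theta_2$,
\begin{equation}\label{eq-Implication}
\T_{\Theta_1}\text{ and }\T_{\Theta_2}\text{ are isometric}
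\quad\Leftrightarrow\quad
\Theta_1\in\OO(\Theta_2)\cup\OO(\Theta_2^\#).
\end{equation}
More precisely, let $\E_j\subset\T_{\Theta_j}$ be ample and let $\Phi:\E_1\to\E_2$ be a surjective isometry. Then \eqref{eq-orbit} holds. If $\dim\K_{\Theta_1}\ge3$, there are a standard unitary $U:\K_{\Theta_1}\to\K_{\Theta_2}$ and a constant $\zeta\in\dD$ such that one of the formulas
\[
\Phi(A)=\Phi(0)+\zeta\,UAU^*,\qquad\qquad\Phi(A)=\Phi(0)+\zeta\,UA^*U^*
\]
holds for all $A\in\E_1$.
\end{Theorem}

The proof occupies Section \ref{SectionProof}. It does not use the necessity part of the theorem of \cite{CGRW}, which it therefore proves again. Here is the simplest special case.

\begin{Corollary}
For $n\ge3$, the complex-linear isometries of the space of $n\times n$ Toeplitz matrices onto itself are the maps $A\mapsto\zeta DAD^*$ and $A\mapsto\zeta DA^tD^*$, where $D=\operatorname{diag}(1,\omega,\dots,\omega^{n-1})$ and $\zeta,\omega\in\dD$.
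\end{Corollary}

\begin{proof}
Let $U$ be a standard unitary on $\K_{z^n}$. The map $U_\#$ reverses the monomial basis, so it implements transposition on Toeplitz matrices. Composing with it if necessary, we may assume that $\tau\in\Aut(\D)$ in \eqref{eq-wco}. Comparing critical points in $z^n=\psi(\tau(z)^n)$ shows that $\tau$ is a rotation. Then $w$ is constant by Lemma \ref{L-basic}.
\end{proof}

\begin{Remark}
The restriction $\dim\K_{\Theta_1}\ge3$ is needed for the two formulas. If $\dim\K_\Theta=2$, then $\T_\Theta$ is unitarily equivalent to the space of symmetric $2\times2$ matrices \cite[Sect.~5]{CGRW}. On that space $A\mapsto V^tAV$ is an isometry for every unitary $V$, and it need not send $I$ to a scalar. By \eqref{eq-form} below, there are no other linear isometries of that space onto itself.
\end{Remark}

\begin{Remark}
Surjectivity is also needed, since every $\T_\Theta$ embeds linearly and isometrically in every infinite-dimensional $\T_\Omega$. Indeed, $\T_\Theta$ is the dual of a separable space and so embeds in $\ell^\infty$. On the other hand, $\T_\Omega$ contains the commutant of a Clark unitary operator \cite{Sarason}. This commutant is an infinite-dimensional abelian von Neumann algebra, so it contains a copy of $\ell^\infty$.
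\end{Remark}

\section{Proof of Theorem \ref{Main}}\label{SectionProof}

\subsection*{Proof of the implication $(\Leftarrow)$ in \eqref{eq-Implication}}
If \eqref{eq-orbit} holds, a standard unitary $U$ gives the isometry $A\mapsto UAU^*$. This direction is due to \cite{CGRW}.

\subsection*{Technical lemmas}
For the converse we pass to the preduals and show that the norm of $\X_\Theta$ determines the set of squares $\{f^2:f\in\K_\Theta\}$. A map that preserves squares will turn out to come from a unitary operator between the model spaces, and that operator will turn out to be standard.

The first lemma is a variant of the known weak* continuity of isometries between biduals of $M$-embedded spaces \cite[Ch.~III]{HWW}. We include a proof because we need it for real subspaces. A prime denotes the real dual or the real adjoint.

\begin{Lemma}\label{L-predual}
For $j=1,2$, let $\E_j$ be a real subspace of the bounded operators on a Hilbert space, and let $\Y_j$ be a closed subspace of $\E_j'$ such that
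\begin{enumerate}
\item[(a)] $\norm A=\sup\{\omega(A):\omega\in\Y_j,\ \norm\omega\le1\}$ for all $A\in\E_j$;
\item[(b)] $\norm\omega=\sup\{\omega(A):A\in\E_j\text{ compact},\ \norm A\le1\}$ for all $\omega\in\Y_j$.
\end{enumerate}
If $\Phi:\E_1\to\E_2$ is a surjective real-linear isometry, then $\Phi'\Y_2=\Y_1$.
\end{Lemma}

\begin{proof}
Drop the index $j$. It suffices to show that a unit vector $\omega\in\E'$ belongs to $\Y$ if and only if it has the following property, which is invariant under $\Phi'$:
\begin{quote}
For every $\delta>0$, some relative weak* neighborhood $N$ of $\omega$ in the unit ball of $\E'$ is a finite union of sets of diameter at most $\delta$.
\end{quote}

Suppose that $\omega$ has this property. By (a) and the bipolar theorem, $\omega$ lies in the weak* closure of $N\cap\Y$. Hence it lies in the weak* closure of a subset of $\Y$ of diameter at most $\delta$. Taking weak* closures does not increase diameters, so $\operatorname{dist}(\omega,\Y)\le\delta$. Thus $\omega\in\Y$.

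Conversely, let $\omega\in\Y$ and $\varepsilon>0$. Choose a compact $A\in\E$ with $\norm A\le1$ and $\omega(A)>1-\varepsilon$, and a finite rank projection $P$ with $\norm{A-PAP}<\varepsilon$. Put $Q=I-P$ and
\[
N=\{\eta\in\E':\norm\eta\le1,\ \eta(A)>1-\varepsilon\}.
\]
Extend $\eta\in N$ to a real functional of norm at most one on all bounded operators. Let $\norm B\le1$, and let $B_0$ be either $QB$ or $PBQ$. Then $PAP$ and $B_0$, or else their adjoints, have orthogonal ranges. Hence $\norm{PAP\pm tB_0}\le\sqrt{1+t^2}$, and
\[
1-2\varepsilon+t|\eta(B_0)|\le1+t^2/2,\qquad t>0.
\]
Taking $t=2\sqrt\varepsilon$ gives $|\eta(B_0)|\le2\sqrt\varepsilon$. Since $B-PBP=QB+PBQ$, the functional $\eta$ is within $4\sqrt\varepsilon$ of $B\mapsto\eta(PBP)$. The latter functionals form a bounded subset of a finite-dimensional space. Thus $N$ is a finite union of sets of diameter at most $9\sqrt\varepsilon$.
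\end{proof}

In the rest of this subsection all model spaces have dimension at least two. A \emph{square} in $\X_\Theta$ means a function $f^2$ with $f\in\K_\Theta$. The proof of part (1) below is the argument of de Leeuw and Rudin \cite{dLR}, in the form that Dyakonov \cite{Dyakonov} used for Toeplitz kernels with the $L^1$ norm.

\begin{Lemma}\label{L-extreme}
\begin{enumerate}
\item If $h\in\K_\Theta$ is a unit vector and the inner factors of $h$ and $Ch$ are coprime, then $h^2$ is an extreme point of the unit ball of $\X_\Theta$.
\item The norm closure of the set of extreme points of this ball is the set of squares of norm one.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $\norm{h^2\pm G}_\X\le1$. Then $\norm{h^2\pm G}_1\le\norm{h^2}_1$, so
\[
|h^2+G|+|h^2-G|=2|h^2|\quad\text{a.e.}
\]
Thus $G=\rho h^2$ with $-1\le\rho\le1$, and consequently $\widetilde G=\rho(Ch)^2$. Let $J_1$ and $J_2$ be the inner factors of $h^2$ and $(Ch)^2$. Then $\rho J_1$ and $\rho J_2$ lie in $N^+\cap L^\infty=H^\infty$. By Beurling's theorem $J_1H^2+J_2H^2$ is dense in $H^2$, so $\rho\in H^2$. Being real, $\rho$ is constant, and $|1\pm\rho|\le1$ forces $\rho=0$.

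(2) Let $F$ be an extreme point, viewed as a functional on $\T_\Theta^0$. Its norm-one extensions to all compact operators form a nonempty weak* compact face of the unit ball of the trace class. An extreme point of this face is extreme in that ball and so has rank one. Hence $F=fg$ with $\norm f=\norm g=1$. Put $p=(f+g)/2$ and $q=i(f-g)/2$. Then
\[
F=p^2+q^2,\qquad\norm p^2+\norm q^2=1 .
\]
By \eqref{eq-sqnorm}, $F$ is a convex combination of squares of norm one. Therefore $F$ is a square.

The set of squares is closed. Indeed, if $f_n^2\to F$, then $(f_n)$ is bounded, a subsequence converges weakly to some $f$, and $F=f^2$ pointwise.

It remains to show that the functions $h$ for which $h$ and $Ch$ have coprime inner factors are dense in $\K_\Theta$. Consider $u+iv$ with $Cu=u\ne0$ and $Cv=v$; such vectors are dense. Let $e=e_{0,1}$ be the outer function from \eqref{eq-e}. For real $t$ put $h_t=u+i(v+te)$, so that $Ch_t=u-i(v+te)$. The greatest common inner divisor $J_t$ of $h_t$ and $Ch_t$ divides both $u$ and $v+te$. Since $e$ is outer, the functions $J_t$ are pairwise coprime. Thus every finite product of them, with distinct indices, divides $u$. If $u(z_0)\ne0$, it follows that $\sum_t\log(1/|J_t(z_0)|)<\infty$. Hence $J_t$ is constant for all but countably many $t$, and we can let $t\to0$ through such values.
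\end{proof}

The next lemma accounts for complex linearity.

\begin{Lemma}\label{L-pencil}
Let $f,g\in\K_\Theta$ be nonzero. If $f^2+tg^2$ is a square for every real $t$, then $f/g$ is constant.
\end{Lemma}

\begin{proof}
Suppose that $r=f/g$ is not constant. For real $t$, the function $r^2+t$ is the square of a meromorphic function on $\D$, so it has no simple zero. If $r^2$ took a value in $\R\cup\{\infty\}$, it would take uncountably many real values, being an open map. One of them would be taken at a noncritical point, which is impossible. Therefore $r$ is analytic and maps $\D$ into an open coordinate quadrant.

Applying $F\mapsto\widetilde F$ shows that the same is true of $r_*=Cf/Cg$, whose boundary function is $\overline r$. Thus $\log r$ and $\log r_*$ have imaginary parts in intervals of length $\pi/2$, and so they belong to $H^2$. On $\dD$, the imaginary part of their sum lies in $2\pi\Z$ and in a fixed interval of length $\pi$. The sum is therefore constant. Its real part on $\dD$ is $2\log|r|$, so the $H^2$ function $\log r$ has constant real part. This is a contradiction.
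\end{proof}

\begin{Proposition}\label{P-predual}
Every surjective real-linear isometry $\Psi:\X_\Theta\to\X_\Omega$ is complex-linear or conjugate-linear. If it is complex-linear, there is a unitary operator $V:\K_\Theta\to\K_\Omega$ such that
\[
\Psi(fg)=(Vf)(Vg),\qquad f,g\in\K_\Theta .
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{L-extreme}, $\Psi$ maps the set of squares onto the set of squares. Let $f\ne0$. For real $t$, the function $\Psi(f^2)+t\Psi(if^2)=\Psi((1+it)f^2)$ is a square. By Lemma \ref{L-pencil}, $\Psi(if^2)=c\,\Psi(f^2)$ for a scalar $c$. Comparing norms gives $|1+tc|=|1+it|$ for all real $t$, so $c=\pm i$. The sign depends continuously on $f$ in the connected set $\K_\Theta\setminus\{0\}$, so it is constant. Sums of squares are dense in $\X_\Theta$, and the first assertion follows.

Now let $\Psi$ be complex-linear. We claim that
\begin{equation}\label{eq-disc}
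\Psi(fg)^2=\Psi(f^2)\Psi(g^2),\qquad f,g\in\K_\Theta .
\end{equation}
We may assume that $f$ and $g$ are linearly independent. Then so are $f^2,fg,g^2$, and so are their images $F,H,G$. For each $t\in\C$, the function $F+2tH+t^2G=\Psi((f+tg)^2)$ is a square and has no simple zero. If $H^2-FG\not\equiv0$, then on some disk where $G$ does not vanish we can write
\[
F+2tH+t^2G=G\,(t-t_1)(t-t_2),
\]
where $t_1$ and $t_2$ are analytic and nowhere equal. By linear independence, $t_1$ is not constant. If $t_1'(z_0)\ne0$, the choice $t=t_1(z_0)$ produces a simple zero at $z_0$. This contradiction proves \eqref{eq-disc}.

Fix $f_0\ne0$, write $\Psi(f_0^2)=u^2$, and define $Vf=\Psi(f_0f)/u$. The map $V$ is linear, and $(Vf)^2=\Psi(f^2)$ by \eqref{eq-disc}. If $\Psi(f^2)=p^2$ with $p\in\K_\Omega$, then the meromorphic function $Vf$ equals $p$ or $-p$. Thus $V$ maps into $\K_\Omega$. It is isometric by \eqref{eq-sqnorm}, and it is onto because every square in $\X_\Omega$ is the image of a square. Polarization completes the proof.
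\end{proof}

\begin{Proposition}\label{P-standard}
Let $\dim\K_\Theta\ge3$, and let $V:\K_\Theta\to\K_\Omega$ be a unitary operator such that $(Vf_1)(Vg_1)=(Vf_2)(Vg_2)$ whenever $f_1g_1=f_2g_2$. Then $V$ is standard.
\end{Proposition}

\begin{proof}
By \eqref{eq-wco}, composing $V$ with standard unitaries affects neither the hypothesis nor the conclusion. We may therefore assume that $\Theta(0)=\Omega(0)=0$. Since $(zf)g=f(zg)$ for $f,g\in\DD_\Theta$, there is a meromorphic function $\phi$ on $\D$ such that
\begin{equation}\label{eq-phi}
V(zf)=\phi\,Vf,\qquad f\in\DD_\Theta .
\end{equation}
It is nonconstant because $V$ is injective. Put $E=V\DD_\Theta$.

\medskip\noindent\textbf{Step 1}: \emph{$\phi$ is a M\"obius map.} Let $\mu\in\D$ be a point at which $\phi$ is finite and $|\phi(\mu)|\ne1$. By Lemma \ref{L-basic},
\[
(\phi-\phi(\mu))E=V\big((z-\phi(\mu))\DD_\Theta\big)
\]
is a closed hyperplane in $\K_\Omega$. Its members vanish at $\mu$, so
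\begin{equation}\label{eq-hyper}
(\phi-\phi(\mu))E=(z-\mu)\DD_\Omega .
\end{equation}
Take a second such point $\nu$ with $\phi(\nu)\ne\phi(\mu)$. By \eqref{eq-hyper}, the function
\[
\frac{\phi-\phi(\mu)}{\phi-\phi(\nu)}\cdot\frac{z-\nu}{z-\mu}
\]
multiplies the model space $\DD_\Omega$ onto itself. By Lemma \ref{L-basic} it is a nonzero constant. Hence $\phi=(az+b)/(cz+d)$ with $ad-bc\ne0$.

\medskip\noindent\textbf{Step 2}: \emph{$\phi$ preserves $\dD$.} Equation \eqref{eq-hyper} now reads $E=(cz+d)\DD_\Omega$. By \eqref{eq-phi}, multiplication by $\phi$ is isometric on $E$. Therefore
\[
\int\big(|az+b|^2-|cz+d|^2\big)|g|^2\,dm=0,\qquad g\in\DD_\Omega .
\]
Write $|az+b|^2-|cz+d|^2=\alpha+\beta z+\overline\beta\overline z$ on $\dD$. Then $\alpha I+\beta S+\overline\beta S^*=0$, where $S$ is the operator $A_z$ on $\DD_\Omega=\K_{\Omega/z}$. If $\beta\ne0$, then $S$ is normal and commutes with $I-SS^*=K_0\otimes K_0$. The cyclic vector $K_0$ is then an eigenvector of $S$, which contradicts $\dim\DD_\Omega\ge2$. Thus $\beta=0$, so $\alpha=0$ and $|\phi|=1$ on $\dD$.

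\medskip\noindent\textbf{Step 3}: Compose $V$ with a standard unitary for which $\tau=\phi^{-1}$ in \eqref{eq-wco}, keeping the normalization $\Omega(0)=0$. After this, \eqref{eq-phi} holds with $\phi(z)=z$. By \eqref{eq-hyper} and Lemma \ref{L-basic}, $V$ carries the functions vanishing at $\lambda\in\D$ onto the functions vanishing at $\lambda$. Taking orthogonal complements, we get $VK_\lambda^\Theta=\kappa(\lambda)K_\lambda^\Omega$ for scalars $\kappa(\lambda)$.

Since $K_0^\Theta=K_0^\Omega=1$, we may multiply $V$ by a unimodular constant to get $V1=1$. Then
\[
1=\inner{K_\lambda^\Theta,1}=\kappa(\lambda)\inner{K_\lambda^\Omega,1}=\kappa(\lambda).
\]
Hence $K_\lambda^\Theta(\mu)=\inner{VK_\lambda^\Theta,VK_\mu^\Theta}=K_\lambda^\Omega(\mu)$ for all $\lambda,\mu\in\D$. Thus $\Omega$ is a unimodular multiple of $\Theta$, and $V$ is the identity.
\end{proof}

\subsection*{Proof of the implication $(\Rightarrow)$ in \eqref{eq-Implication}}
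Let $\Phi:\E_1\to\E_2$ be a surjective isometry between ample subspaces. Subtracting $\Phi(0)$ and using the Mazur--Ulam theorem, we may assume that $\Phi$ is real-linear. An ample subspace of $\T_\Theta$ has dimension $2n-1$, where $n=\dim\K_\Theta\le\infty$. Hence $\K_{\Theta_1}$ and $\K_{\Theta_2}$ have the same dimension $n$. If $n=1$, both inner functions belong to $\Aut(\D)$ and we are done. Assume that $n\ge2$.

Identify $F\in\X_{\Theta_j}$ with the functional $A\mapsto\Re[A,F]$ on $\E_j$. The compact members of $\E_j$ are dense in $\T^0_{\Theta_j}$. By Theorem \ref{T-BBK}, this identification is therefore isometric, and $\Y_j=\X_{\Theta_j}$ satisfies the hypotheses of Lemma \ref{L-predual}. We obtain a surjective real-linear isometry $\Psi:\X_{\Theta_2}\to\X_{\Theta_1}$ with
\[
\Re[\Phi(A),F]=\Re[A,\Psi F].
\]
Now apply Proposition \ref{P-predual}. If $\Psi$ is complex-linear, then $[\Phi(A),F]=[A,\Psi F]$. Otherwise $\Psi_0F:=\widetilde{\Psi F}$ is complex-linear, and \eqref{eq-tilde} gives $[\Phi(A),F]=[A^*,\Psi_0F]$. Let $V:\K_{\Theta_2}\to\K_{\Theta_1}$ be the unitary operator associated with $\Psi$ or $\Psi_0$. Taking $F=fg$, we find in the two cases that
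\begin{equation}\label{eq-form}
\Phi(A)=C_2V^*C_1\,A\,V\qquad\text{or}\qquad\Phi(A)=C_2V^*C_1\,A^*\,V .
\end{equation}

If $n\ge3$, then $U=V^*$ is standard by Proposition \ref{P-standard}, so \eqref{eq-orbit} holds. By \eqref{eq-intertwine} we have $C_2UC_1=\zeta U$, and \eqref{eq-form} becomes the pair of formulas in the theorem.

If $n=2$, each $\Theta_j$ is a Blaschke product of order two and has a critical point in $\D$. Moving this point and its image to the origin shows that $\Theta_j\in\OO(z^2)$. Thus \eqref{eq-orbit} holds in this case too, and Theorem \ref{Main} is proved.\qed

\section{Order isomorphism and similarity}\label{SectionOrder}

An \emph{order isomorphism} is a linear bijection $\Phi:\T_{\Theta_1}\to\T_{\Theta_2}$ such that $\Phi(A)\ge0$ if and only if $A\ge0$. A unital order isomorphism between operator systems is isometric on self-adjoint elements, but in general not on all elements. The next theorem therefore needs a further argument.

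\begin{Theorem}\label{T-sa}
The spaces $\T_{\Theta_1}^{\sa}$ and $\T_{\Theta_2}^{\sa}$ are isometric if and only if \eqref{eq-orbit} holds. Every surjective isometry between them has the form $\Phi(A)=\Phi(0)\pm UAU^*$, where $U$ is unitary and $U\T_{\Theta_1}U^*=\T_{\Theta_2}$. In particular, every unital order isomorphism from $\T_{\Theta_1}$ onto $\T_{\Theta_2}$ is spatial.
\end{Theorem}

In this section we transfer the norm and the pairing of $\X_\Theta$ to
\[
\ZZ_\Theta:=z\overline\Theta\X_\Theta=\Big\{\sum f_k\overline{g_k}:\ f_k,g_k\in\K_\Theta,\ \sum\norm{f_k}\norm{g_k}<\infty\Big\}.
\]
Then $[A,f\overline g]=\inner{Af,g}$ and $[I,F]=\int F\,dm$. The space $\ZZ_\Theta$ is closed under complex conjugation, and $[A^*,\overline F]=\overline{[A,F]}$. The following lemma is a matrix Fej\'er--Riesz argument; the same tool is used for Toeplitz matrices in \cite{Farenick}.

\begin{Lemma}\label{L-FR}
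If $F,W\in\ZZ_\Theta$ and $|F|\le W$ a.e., then $\norm F_{\ZZ}\le\int W\,dm$.
\end{Lemma}

\begin{proof}
We may assume that $W\ne0$. Since $\overline z\Theta W\in H^1$, we have $W=|h|^2$ for an outer function $h\in H^2$. For $0<r<1$, the matrix function
\[
\Lambda=\begin{pmatrix}1&rF/W\\ r\overline F/W&1\end{pmatrix}
\]
satisfies $(1-r)I\le\Lambda\le2I$. By the Wiener--Masani factorization theorem \cite{WM}, $\Lambda=M^*M$ a.e., where $M$ and $M^{-1}$ have entries in $H^\infty$. The entries of $\overline z\Theta W\Lambda$ are in $H^1$. Therefore those of
\[
\overline z\Theta(hM)^*=h^{-1}(\overline z\Theta W\Lambda)M^{-1}
\]
are in $N^+\cap L^2=H^2$. This means that the entries $u_{jk}$ of $hM$ belong to $\K_\Theta$. From $(hM)^*(hM)=W\Lambda$ we read off
\[
rF=u_{12}\overline{u_{11}}+u_{22}\overline{u_{21}},\qquad|u_{1k}|^2+|u_{2k}|^2=W\quad(k=1,2).
\]
The Cauchy--Schwarz inequality gives $r\norm F_\ZZ\le\int W\,dm$. Now let $r\to1$.
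\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sa}]
Sufficiency of \eqref{eq-orbit} is clear. Let $\Phi$ be a surjective isometry. As before, we may assume that $\Phi$ is real-linear and that both model spaces have dimension at least two.

Let $\Y_j$ be the space of real-valued members of $\ZZ_{\Theta_j}$. For $F\in\Y_j$ we have $\Re[A,F]=[\frac12(A+A^*),F]$. By Theorem \ref{T-BBK}, $\Y_j$ is therefore the real dual of the self-adjoint part of $\T^0_{\Theta_j}$. Lemma \ref{L-predual} applies to $\E_j=\T_{\Theta_j}^\sa$ and gives a surjective real-linear isometry $\Psi:\Y_2\to\Y_1$ with $[\Phi(A),F]=[A,\Psi F]$.

We first show that $\Phi(I)=\pm I$. The extreme points of the unit ball of the self-adjoint trace class are the operators $\pm f\otimes f$ with $\norm f=1$. As in Lemma \ref{L-extreme}, it follows that each extreme point of the ball of $\Y_1$ has the form $\pm|f|^2$, with integral $\pm1$. Let $e\in\K_{\Theta_2}$ be one of the functions \eqref{eq-e}, normalized to have norm one. By Lemma \ref{L-extreme}(1), $|e|^2=z\overline{\Theta_2}e^2$ is an extreme point of the ball of $\Y_2$. Hence
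\[
\inner{\Phi(I)e,e}=\int\Psi(|e|^2)\,dm=\pm1 .
\]
Since $\norm{\Phi(I)}=1$, this forces $\Phi(I)e=\pm e$. The functions \eqref{eq-e} form a connected set with dense span, so $\Phi(I)=\pm I$. Changing sign if necessary, assume that $\Phi(I)=I$.

Now $\Psi$ preserves integrals. By Lemma \ref{L-FR} and the inequality $\norm F_1\le\norm F_\ZZ$, a function $F\in\Y_j$ is nonnegative if and only if $\norm F_\ZZ=\int F\,dm$. Thus $\Psi$ preserves the pointwise order.

Extend $\Phi$ and $\Psi$ by complex linearity. Given unit vectors $f,g\in\K_{\Theta_2}$, put $W=\frac12(|f|^2+|g|^2)$. For $\zeta\in\dD$ we have $\Re(\zeta f\overline g)\le W$, and hence $\Re(\zeta\Psi(f\overline g))\le\Psi W$. Letting $\zeta$ run through a countable dense set gives $|\Psi(f\overline g)|\le\Psi W$ a.e. By Lemma \ref{L-FR},
\[
|\inner{\Phi(A)f,g}|=|[A,\Psi(f\overline g)]|\le\norm A\int\Psi W\,dm=\norm A,\qquad A\in\T_{\Theta_1}.
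\]
So $\Phi$ is contractive, and by symmetry so is $\Phi^{-1}$. Theorem \ref{Main} now gives \eqref{eq-orbit}. The first formula in \eqref{eq-form}, together with $\Phi(I)=I$, gives $\Phi(A)=V^*AV$.
\end{proof}

If the unit is ignored, the classification becomes coarser. Suppose that $w\K_\Theta=\K_\Omega$ for an analytic function $w$; such multipliers were studied by Crofoot \cite{Crofoot}. Multiplication by $w$ is then a bounded invertible operator $M:\K_\Theta\to\K_\Omega$. By \eqref{eq-shift}, the map
\begin{equation}\label{eq-congruence}
A\mapsto M^*AM
\end{equation}
is an order isomorphism of $\T_\Omega$ onto $\T_\Theta$. This is the only new possibility. The kernel computation in the next proof is a familiar one from de Branges's theory \cite{dB}.

\begin{Corollary}
The spaces $\T_{\Theta_1}$ and $\T_{\Theta_2}$ are order isomorphic if and only if $w\K_\Theta=\K_{\Theta_2}$ for some $\Theta\in\OO(\Theta_1)\cup\OO(\Theta_1^\#)$ and some analytic function $w$.
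\end{Corollary}

\begin{proof}
Only necessity remains. Let $\Phi:\T_{\Theta_1}\to\T_{\Theta_2}$ be an order isomorphism. The one-dimensional case is trivial, and a Crofoot transform lets us assume that $\Theta_2(0)=0$. The operator $G=\Phi(I)$ is an order unit, so it is positive and invertible. Give $\K_{\Theta_2}$ the inner product $\inner{Gf,g}$, and put $\DD=\DD_{\Theta_2}$. In the new norm, $C$ is isometric because $CGC=G$, and $z:\DD\to z\DD$ is isometric by \eqref{eq-shift}.

Let $w$ be a unit vector orthogonal to $z\DD$ in the new inner product. Then $Cw$ is a unit vector orthogonal to $\DD$. If $L$ and $L_\DD$ are the new reproducing kernels of $\K_{\Theta_2}$ and $\DD$, then
\[
L(z,\lambda)=w(z)\overline{w(\lambda)}+z\overline\lambda L_\DD(z,\lambda)=(Cw)(z)\overline{(Cw)(\lambda)}+L_\DD(z,\lambda).
\]
With $v=zCw$, this gives
\[
(1-z\overline\lambda)L(z,\lambda)=w(z)\overline{w(\lambda)}-v(z)\overline{v(\lambda)}.
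\]
Thus $|v|<|w|$ on $\D$, while $|v|=|w|$ on $\dD$. Hence $\Theta=v/w$ is inner, and $L(z,\lambda)=w(z)\overline{w(\lambda)}K^\Theta_\lambda(z)$. Multiplication by $w$ is therefore an operator $M$ from $\K_\Theta$ onto $\K_{\Theta_2}$ with $M^*GM=I$. Now apply Theorem \ref{T-sa} to the unital order isomorphism $A\mapsto M^*\Phi(A)M$.
\end{proof}

\begin{Remark}
Similarity also leads to \eqref{eq-orbit}, by a general argument that goes back to Gardner \cite{Gardner}. Suppose that $X\T_{\Theta_1}X^{-1}=\T_{\Theta_2}$, and put $G=X^*X$. Taking adjoints shows that $\T_{\Theta_1}$ is invariant under $\Gamma:A\mapsto GAG^{-1}$. The spectrum of $\Gamma$ on the space of all bounded operators lies in $(0,\infty)$. Hence the maps $\Gamma^{\pm1/2}:A\mapsto G^{\pm1/2}AG^{\mp1/2}$ are norm limits of polynomials in $\Gamma$, and they also leave $\T_{\Theta_1}$ invariant. The unitary operator $XG^{-1/2}$ therefore implements a spatial isomorphism.
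\end{Remark}

\section{Almost isometric spaces}\label{SectionAlmost}

The Banach--Mazur distance $d(\E_1,\E_2)$ is the infimum of $\norm\Phi\norm{\Phi^{-1}}$ over all linear isomorphisms $\Phi:\E_1\to\E_2$. For finite-dimensional spaces the infimum is attained. So for finite Blaschke products, Theorem \ref{Main} shows that $d(\T_{\Theta_1},\T_{\Theta_2})=1$ is equivalent to \eqref{eq-orbit}. This equivalence fails for general inner functions.

\begin{Theorem}\label{T-BM}
There are inner functions $\Theta_\beta$, $\beta\in\R$, such that $d(\T_{\Theta_\beta},\T_{\Theta_{\beta'}})=1$ for all $\beta$ and $\beta'$, while $\T_{\Theta_\beta}$ and $\T_{\Theta_{\beta'}}$ are not isometric unless $\beta'-\beta$ or $\beta'+\beta$ belongs to the countable group $\Z+\pi\Z$.
\end{Theorem}

We use Clark's theory \cite{Clark}, \cite[Ch.~9]{CMR}. Let $\sigma$ be the measure on $\dD$ whose Poisson integral is $(1-|\Theta|^2)/|1-\Theta|^2$. It is carried by the set where $\Theta$ has radial limit $1$. At a point $\xi$ of this set where $\Theta$ is analytic, it has mass $1/|\Theta'(\xi)|$. The map
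\begin{equation}\label{eq-Clark}
g\mapsto(1-\Theta(z))\int\frac{g(\xi)\,d\sigma(\xi)}{1-\overline\xi z}
\end{equation}
is unitary from $L^2(\sigma)$ onto $\K_\Theta$.

\begin{proof}[Proof of Theorem \ref{T-BM}]
On the upper half-plane define
\[
B_\beta(z)=\frac{2e^{i\pi z}+\cos(z+\beta)}{2e^{-i\pi z}+\cos(z+\beta)}=\frac{e^{2\pi iz}+s(z)}{1+s(z)},\qquad s(z)=\tfrac12e^{i\pi z}\cos(z+\beta).
\]
Since $|s|\le\frac12$ on the closed half-plane, $B_\beta$ is bounded there and analytic across $\R$. It is unimodular on $\R$, and
\begin{equation}\label{eq-decay}
|B_\beta(x+iy)|\sim\tfrac14e^{-(\pi-1)y}\quad\text{as }y\to\infty,\text{ uniformly in }x.
\end{equation}
Let $\Theta_\beta=B_\beta\circ\chi$, where $\chi(z)=i(1+z)/(1-z)$. These functions are inner, and $\Theta_\beta^\#=\Theta_{-\beta}$.

We first compute the distances. The equation $B_\beta=1$ holds exactly at the integers, and
\[
|B_\beta'(n)|=\frac{4\pi}{2+(-1)^n\cos(n+\beta)},\qquad n\in\Z.
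\]
By \eqref{eq-decay}, $\Theta_\beta$ has radial limit $0$ at $z=1$. Hence its Clark measure $\sigma_\beta$ is carried by the points $\chi^{-1}(n)$, with masses $a_n(2+(-1)^n\cos(n+\beta))$, where $a_n$ does not depend on $\beta$. It follows that
\[
\kappa^{-1}\le d\sigma_{\beta'}/d\sigma_\beta\le\kappa,\qquad\kappa:=1+|\beta-\beta'| .
\]
By \eqref{eq-Clark}, multiplication by $(1-\Theta_{\beta'})/(1-\Theta_\beta)$ is an operator $M$ from $\K_{\Theta_\beta}$ onto $\K_{\Theta_{\beta'}}$ with $\norm{M^{\pm1}}\le\kappa^{1/2}$. The map \eqref{eq-congruence} then shows that
\[
d(\T_{\Theta_\beta},\T_{\Theta_{\beta'}})\le(1+|\beta-\beta'|)^2 .
\]
On the other hand, $B_{\beta+2k+2\pi l}(z)=B_\beta(z+2k)$ for $k,l\in\Z$. So the isometry class of $\T_{\Theta_\beta}$ is unchanged when $\beta$ is shifted by an element of the dense group $2\Z+2\pi\Z$. All the distances are therefore equal to $1$.

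Now suppose that $\T_{\Theta_\beta}$ and $\T_{\Theta_{\beta'}}$ are isometric. Replacing $\beta$ by $-\beta$ if necessary, Theorem \ref{Main} gives $B_{\beta'}=\psi\circ B_\beta\circ\tau$, where $\psi\in\Aut(\D)$ and $\tau$ is an automorphism of the half-plane. The only boundary singularity of $B_\beta$ and of $B_{\beta'}$ is $\infty$, so $\tau(z)=az+b$ with $a>0$ and $b\in\R$. By \eqref{eq-decay} we have $\psi(0)=0$, so $\psi(z)=\eta z$ with $|\eta|=1$. A second use of \eqref{eq-decay} gives $a=1$.

Put $p=e^{i\pi b}$, $c_1=\cos(z+b+\beta)$, and $c_2=\cos(z+\beta')$. Clearing denominators in $B_{\beta'}(z)=\eta B_\beta(z+b)$ yields
\[
4\overline p+c_1c_2+2e^{i\pi z}c_1+2\overline pe^{-i\pi z}c_2
=\eta\big(4p+c_1c_2+2pe^{i\pi z}c_2+2e^{-i\pi z}c_1\big).
\]
The frequencies that occur are $0$, $\pm2$, $\pi\pm1$, and $-\pi\pm1$, and they are distinct. Frequency $2$ gives $\eta=1$. Frequency $0$ then gives $p=\pm1$, so $b\in\Z$. Frequencies $\pi\pm1$ give $c_1=\pm c_2$, so $b+\beta-\beta'\in\pi\Z$. Thus $\beta'-\beta\in\Z+\pi\Z$.
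\end{proof}

The following question is left open.

\begin{Question}
For which pairs of inner functions is $d(\T_{\Theta_1},\T_{\Theta_2})=1$? For which pairs is this distance finite?
\end{Question}

\end{document}
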